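# Spin inversion in the exact ground state of a confined 2DEG: a sharp threshold for Landau-band coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a spin-inversion state (SIS), with concentric rings of opposite spin density, can be the exact ground state of a confined two-dimensional electron gas (2DEG) in a magnetic field. The unscreened Coulomb interaction, all Landau bands (LB's) and all correlations are retained. We consider dots just below filling factor two, with singly occupied rings a large distance $D$ apart in units of the magnetic length. The ring spins form a Heisenberg chain. Its coupling turns antiferromagnetic when the ratio of Coulomb to cyclotron energy exceeds $\lambda_c\simeq De^{-D^2/4}/(8\sqrt2\ln D)$. Arbitrarily weak coupling between the LB's therefore suffices for an SIS in a suitable dot. The same dot is ferromagnetic if it is projected on the lowest LB.

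## I. Introduction

Exchange within a Landau level favors parallel spins. It enhances the effective $g$-factor [1], and it makes electron lattices in a strong field ferromagnetic in the Hartree-Fock approximation (HFA) [2]. Confined systems can behave differently. Hembree *et al.* found a spin polarization that varies strongly across a wide quantum well [3]. For a circular dot at filling factor $1<\nu<2$, Gudmundsson and Palacios found numerically that the restricted HFA gives concentric regions of opposite polarization [4]. This SIS appeared only when higher LB's were included, and they concluded that the coupling between the bands is essential. They also cautioned that correlations might change the ground state.

Later work has used the HFA for modulated systems [5], and mean-field methods together with small exact diagonalizations for the $\nu=2$ droplet [6]. Spin-density waves found for dots in mean-field theory have in several cases turned out to be artifacts of broken spin symmetry [7,8]. To our knowledge, it has not been shown that the SIS of Ref. [4] survives in the many-electron Schrödinger equation, nor how much band coupling it requires.

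The tools for this question have several precedents. Effective two- and three-body interactions generated by Landau-level mixing are known to second order [9,10]. Indirect exchange through a filled band goes back to Bloembergen and Rowland [11], and exchange between impurity spins through Landau levels has been calculated for graphene [12].

In this paper we derive the spin Hamiltonian of a class of dots from the full Coulomb problem, with controlled errors. We show that the coupling between the LB's produces an antiferromagnetic exchange of longer range than the direct ferromagnetic exchange. This gives an exact SIS and the asymptotically sharp threshold for its onset. We then show that the effect disappears in a single LB. The results are analytical and concern weak coupling and widely spaced rings.

## II. Model

We measure lengths in units of the magnetic length $l$ and energies in units of $\hbar\omega_c$. The Hamiltonian of $N$ electrons in the plane is

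$$
H=H_0+\lambda V,\qquad H_0=\sum_i h_i,\qquad V=\sum_{i<j}\frac1{|\mathbf r_i-\mathbf r_j|}+\sum_iY(r_i). \tag{1}
$$

Here $\lambda=e^2/(\kappa l\hbar\omega_c)$ and $h=H^0+U(r)$, where $H^0$ is the Landau Hamiltonian with levels $0,1,2,\dots$. The confinement is $U$, and $\lambda Y$ is the potential of background charges and gates. The Zeeman term $-E_ZS_z$ commutes with $H$ and is restored at the end.

At angular momentum $M$, $h$ acts on $L^2(dr)$ as

$$
h_M=-\tfrac12\partial_r^2-\frac1{8r^2}+\tfrac12\Big(\frac Mr-\frac r2\Big)^2-\tfrac12+U .
$$

For $M\ge0$ let $\epsilon_M$ be its lowest eigenvalue and $\phi_M>0$ the normalized eigenfunction. The orbitals $\psi_M=\phi_Me^{iM\theta}/\sqrt{2\pi r}$ form the lowest LB. For $U=0$ we have $\phi_M^0\propto r^{M+1/2}e^{-r^2/4}$, which peaks at $r_M=\sqrt{2M+1}$.

Fix integers $k\ge2$ and $p\geq 1$, and put $\delta=D^{-3}$ and $\Delta=D^{-p}$. We call a dot *admissible* if it satisfies three conditions.

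**(H1) Rings.** There are integers $a_1<\dots<a_k\le D^p$ with $R=r_{a_1}\ge D^4$ and $|r_{a_{j+1}}-r_{a_j}-D|\le D^{-3/2}$. The sums $\sum_j n_ja_j$, with $n_j\in\{0,1,2\}$ and $\sum_j n_j=k$, are distinct.

**(H2) Filling.** The potentials obey $|U|\le\delta$ and $|Y|\le D^p$. The ring orbitals have a common energy $\epsilon_{a_j}=\mu$. A core set $\mathcal C\subset[0,D^p]$ has $\epsilon_M\le\mu-\Delta$, and all remaining orbitals have $\epsilon_M\ge\mu+\Delta$. Every orbital between two consecutive rings belongs to $\mathcal C$. The electron number is $N=2|\mathcal C|+k$.

**(H3) Coulomb blockade.** Let $P_n$ project on the ground states of $H_0$ with $n_j$ electrons in ring $j$, and let $P=P_{(1,\dots,1)}$. For every other $n$, the spectrum of $P_nVP_n$ lies at least $\Delta$ above that of $PVP$.

Thus $k$ unpaired electrons are separated by annuli with $\nu=2$. The range of $P$ is the state space of $k$ spins $\mathbf S_j$.

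All limits below are $D\to\infty$ at fixed $k$ and $p$, uniformly over admissible dots. We write "poly" for a quantity bounded by a fixed power of $D$, and $A\lesssim B$ for $|A|\le e^{o(D^2)}B$.

**Admissible dots exist for every $k$.** A finite well with $k$ shallow circular ridges is an example. Take $q=\lceil D^5\rceil$, $a_j=\lceil D^8/2\rceil+jq+5^j$ and $K=a_k+q$. Then (H1) holds; the terms $5^j$ make the sums distinct. With $t=r^2/2$, set $w=\max\{-1,w_1,\dots,w_k,w_e\}$, where

$$
w_j=-\frac{16}{q^2}\Big[(t-a_j-\tfrac32)^2-a_j-\tfrac54\Big],\qquad w_e=\min\Big\{1,\frac4q(t-K-\tfrac12)\Big\}.
$$

In the state $\phi_M^0$, the variable $t$ has a gamma distribution with mean and variance $M+1$. Up to errors $O(e^{-cD^2})$, the mean of $w$ is therefore

- $-16(M-a_j)^2/q^2$ for $|M-a_j|\le q/8$;
- $4(M-K+\frac12)/q$ for $|M-K|\le q/8$.

For all other $M$ it is bounded away from zero, negative for $M<K$ and positive for $M>K$.

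Let $\chi_j$ be the indicator of the annulus $|r-r_{a_j}|<D/2$, and take $U=q^{-3}w+\sum_j\gamma_j\chi_j$. Since $\partial\epsilon_{a_j}/\partial\gamma_{j'}=\delta_{jj'}+o(1)$, we can choose $\gamma_j=O(q^{-6})$ so that every $\epsilon_{a_j}=0$. All other levels then satisfy $|\epsilon_M|\ge q^{-5}$, so (H2) holds with $p=26$.

Apart from the exchange between rings, which is exponentially small by Eq. (7) below, $P_nVP_n$ is an affine function of $n$ plus $\frac12\sum K_{jj'}n_jn_{j'}$. Here $K_{jj'}$ is the direct Coulomb integral. A combination $Y$ of the $\chi_j$, of polynomial size, turns this expression into a constant plus $\frac12\sum K_{jj'}(n_j-1)(n_{j'}-1)$.

The Coulomb energy of a density $\rho$ is at least $c(\int\rho g)^2/\|g\|_{H^1}^2$ for any test function $g$. Take $\rho=\sum z_j|\psi_{a_j}|^2$ and $g=\sum z_jg_j$, with $g_j$ a bump of unit width on ring $j$. This gives $(K_{jj'})\ge c'/R$ as a matrix, and (H3) follows.

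## III. Results

Let $\mathsf T_j=\frac12+2\mathbf S_j\cdot\mathbf S_{j+1}$ be the operator that exchanges two neighboring spins. Define

$$
J_F=\frac{\lambda\,e^{-D^2/2}}{\sqrt{2\pi}\,RD},\qquad
J_A=\frac{8\lambda^2\ln D\;e^{-D^2/4}}{\sqrt\pi\,RD^2},\qquad
\lambda_c=\frac{D\,e^{-D^2/4}}{8\sqrt2\,\ln D}, \tag{2}
$$

so that $J_A/J_F=\lambda/\lambda_c$.

**Theorem 1.** *Fix $\varepsilon>0$. Consider an admissible dot with $D$ sufficiently large and $0<\lambda\le e^{-(1/8+\varepsilon)D^2}$. On its $2^k$ lowest states, $H$ is unitarily equivalent, by a map commuting with spin rotations, to*

$$
H_{\rm eff}={\rm const}+(J_A-J_F)\sum_{j=1}^{k-1}\mathsf T_j+o(J_A+J_F). \tag{3}
$$

*(i) If $\lambda\le(1-\varepsilon)\lambda_c$, the ground state has total spin $k/2$.*

*(ii) If $\lambda\ge(1+\varepsilon)\lambda_c$, the ground state is a single multiplet, of spin $0$ for even $k$ and spin $\frac12$ for odd $k$.*

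*(iii) In case (ii) with $k$ odd, let $s_j$ be the expectation of $N_\uparrow-N_\downarrow$ in the annulus $\chi_j$, in the ground state with $S_z=\frac12$. The $s_j$ tend to nonzero limits of alternating sign. For $k=3$ the limits are $\frac23,-\frac13,\frac23$. This SIS is the unique ground state for $0<E_Z<c_k(J_A-J_F)$, with a constant $c_k>0$.*

**Theorem 2.** *(i) If the same dot is projected on its lowest LB, its exact ground state has spin $k/2$ for all $0<\lambda\le e^{-(1/5+\varepsilon)D^2}$.*

*(ii) Consider the restricted HFA in one LB, with any finite set of orbitals, any circular confinement, any temperature and any $\lambda>0$. In every minimizer of the free energy, the spin density does not change sign and the two spin bands do not cross.*

Given any sufficiently small $\lambda$, we may choose $D^2=\frac92\ln(1/\lambda)$ and $k$ odd. The full problem then has an SIS, while the projected problem is ferromagnetic.

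### A. Reduction to the ring spins

Write $V=\sum_{i<j}v_{ij}$, where $v_{ij}=|\mathbf r_i-\mathbf r_j|^{-1}+[Y(r_i)+Y(r_j)]/(N-1)$. We use the norms $\|\Psi\|_\pm=\|(1+\sum_iH_i^0)^{\pm1/2}\Psi\|$. By the Kato and diamagnetic inequalities, any multiplication operator bounded by $|v_{ij}|$ maps the $+$ space to the $-$ space with polynomial norm.

The ground energy $E_0$ of $H_0$ is isolated by a gap of at least $\Delta$, and $\pm V\le{\rm poly}\,(H_0-E_0+1)$. Analytic perturbation theory for quadratic forms [13] therefore converges on a disk $|\lambda|\le1/{\rm poly}$. By (H1), different occupations $n$ have different total angular momenta. By (H3), the $2^k$ lowest states originate from $P$, and all other states lie at least $\lambda\Delta/2$ higher.

Let $f(t)=1/t$ for $t\ge\Delta/2$ and $f(t)=0$ otherwise, and put $\mathcal R=f(H_0-E_0)$. The Schrieffer-Wolff rotation [14] commutes with spin rotations and differs from the identity by $O(\lambda\,{\rm poly})$. It gives

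$$
\begin{aligned}
H_{\rm eff}={}&E_0+\lambda PVP-\lambda^2PV\mathcal RVP+\lambda^3PV\mathcal RV\mathcal RVP\\
&-\tfrac12\lambda^3\{PV\mathcal R^2VP,\,PVP\}+O(\lambda^4\,{\rm poly}).
\end{aligned}\tag{4}
$$

The remainder bound is Cauchy's estimate on the disk of convergence.

Expand each $V$ into its pair terms, which we call vertices. Each product $PV\cdots VP$ becomes a sum of polynomially many *processes*. In a process, at most six electrons are moved from occupied orbitals $\alpha_i$ to occupied orbitals $\beta_i$. Its operator is a spin-independent amplitude times

$$
\sum_{\sigma_1\sigma_2\cdots}c^\dagger_{\beta_1\sigma_1}c^\dagger_{\beta_2\sigma_2}\cdots c_{\alpha_2\sigma_2}c_{\alpha_1\sigma_1}. \tag{5}
$$

The amplitude is a matrix element between unsymmetrized products of orbitals. The function $f$ is defined on the whole real line, so no Pauli restriction on intermediate states is needed.

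Before its first vertex and after its last, an electron is in an eigenstate of $h$. Each $\mathcal R$ therefore reduces either to a number of size at most $2/\Delta$ or to $f(\mathcal H)$. Here $\mathcal H=h_i-E$ or $h_i+h_j-E$, with $|E|\le12\delta$, and it involves only electrons that have vertices on both sides of that $\mathcal R$.

Draw an arrow $\alpha_i\to\beta_i$ for each electron. The occupations are restored, so each orbital has equally many incoming and outgoing arrows. The operator (5) commutes with spin rotations on each connected component of this graph, and the core orbitals are singlets. Hence **a process is a multiple of $P$ unless some component contains two rings.** In that case the arrows contain a closed walk through both rings.

### B. Localization of the amplitudes

Let $x(r)$ equal $r-R$, truncated to the interval $[-(k+1)D,(k+1)D]$, and put $x_M=x(r_M)$. Let $\Pi$ project all electrons concerned on the lowest LB. We use exponential weights in the manner of Combes and Thomas [15]. Their exponents $\eta,\eta_i$ are $O(D)$.

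**Lemma.**

*(a) For all $M\ge0$, $\|e^{\eta x}\psi_M\|_+\lesssim e^{\eta x_M+\eta^2/2}$.*

*(b) For $a_1\le M\le a_k$ and fixed $C$, $\phi_M=(1+o(1))\pi^{-1/4}e^{-(r-r_M)^2/2}$ on $|r-r_M|\le CD$. Outside this interval, $\phi_M\lesssim e^{-C^2D^2/4}$ in the supremum and $L^2$ norms.*

*(c) With $\Phi=\sum\eta_ix(r_i)$, the operator $e^\Phi f(\mathcal H)e^{-\Phi}$ maps the $-$ space to the $+$ space with norm $\lesssim e^{\sum\eta_i^2}$. The same holds with $\Pi f(\mathcal H)$ in place of $f(\mathcal H)$.*

*Proof.* The function $\ln\phi_M^0$ has its maximum at $r_M$ and second derivative $-\frac12-r_M^2/(2r^2)$. This derivative is always at most $-\frac12$. It equals $-1+O(D/R)$ when $r_M\ge R/2$ and $|r-r_M|=O(D)$. When $r_M<R/2$, we have $x=x_M$ except at distances greater than $R/4$ from $r_M$. Since $D^3/R\to0$, these facts give (b) and the $L^2$ version of (a) for $U=0$.

The radial heat kernels are positive. By the Trotter formula, the kernels of $e^{-\tau h_M}$ and $e^{-\tau h_M^0}$ differ by a factor between $e^{-\delta\tau}$ and $e^{\delta\tau}$. Compare their diagonal values at $\tau_*=D^{5/2}$, where $\delta\tau_*\to0$. The spectral expansions give

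$$
\phi_M(r)^2=(1+o(1))\phi_M^0(r)^2+O(e^{-\tau_*/2})\,e^{-h_M^0}(r,r).
$$

The last kernel has integral at most $2$. It is also uniformly bounded, by comparison with the free radial kernel. All weights are $e^{O(D^2)}$, so the error term is negligible. This proves (b) and the $L^2$ version of (a). The $+$ norm follows from the identity

$$
\langle e^{\eta x}\psi_M,(h-\epsilon_M)e^{\eta x}\psi_M\rangle=\tfrac12\eta^2\big\||\nabla x|\,e^{\eta x}\psi_M\big\|^2 .
$$

For (c) we first work in $L^2$. On the range of $\Pi$, any function of $\mathcal H$ has rank at most one in each sector of fixed angular momenta. By (a), its weighted norm is $\lesssim e^{\sum\eta_i^2}$ times its supremum on that range.

On the complementary subspace $\mathcal H\ge\frac12$, so

$$
(1-\Pi)f(\mathcal H)=\int_0^{\tau_*}\big(e^{-\tau\mathcal H}-\Pi e^{-\tau\mathcal H}\big)\,d\tau+O(e^{-\tau_*/2}).
$$

The kernel of $e^{-\tau H^0}$ has modulus $[2\pi(1-e^{-\tau})]^{-1}\exp[-\frac14\coth(\tau/2)|\mathbf r-\mathbf r'|^2]$. The Schur test gives $\|e^{\eta x}e^{-\tau H^0}e^{-\eta x}\|\le C(1+|\eta|)e^{\eta^2}$. The comparison of radial kernels transfers this bound to $h$ for $\tau\le\tau_*$. This proves the $L^2$ bound.

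Finally, put $\Lambda=D^3$ and $\mathcal G=(\mathcal H+\Lambda)^{-1}$. Then

$$
f(\mathcal H)=\mathcal G+\mathcal G\big[\Lambda+\Lambda^2f(\mathcal H)-(\mathcal H+2\Lambda)\mathbf 1_{\mathcal H<\Delta/2}\big]\mathcal G .
$$

The term with the indicator lives in the range of $\Pi$, so the bracket obeys the $L^2$ bound. Moreover,

$$
{\rm Re}\,e^\Phi(\mathcal H+\Lambda)e^{-\Phi}=\mathcal H+\Lambda-\tfrac12|\nabla\Phi|^2\ge1+\sum H^0_i .
$$

Hence $e^\Phi\mathcal Ge^{-\Phi}$ is bounded from the $-$ space to the $+$ space, and (c) follows. For the projected operator, use $\Pi f=\mathcal G[(\mathcal H+\Lambda)^2\Pi f]\mathcal G$. ∎

In a given process, let $d_i=x_{\beta_i}-x_{\alpha_i}$. Let $m_i-1$ be the number of resolvents between the first and last vertices of electron $i$. Insert $e^{-\Phi}e^{\Phi}$ between all factors of the amplitude; the weights commute with the vertices. The Lemma bounds the amplitude by $\exp\sum_i(-\eta_id_i+m_i\eta_i^2)$. Choosing $\eta_i=d_i/(2m_i)$ gives

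$$
\text{amplitude}\lesssim e^{-\mathcal S},\qquad
\mathcal S=\sum_i\frac{d_i^2}{4m_i}\ \ge\ \frac{(\sum_i|d_i|)^2}{4\sum_im_i}. \tag{6}
$$

A process that links two rings has $\sum|d_i|\ge2D-o(1)$. If the rings are not neighbors, it has $\sum|d_i|\ge4D-o(1)$. We omit such $o(1)$ corrections from now on.

At first, second and third order, $\sum m_i$ is at most $2$, $4$ and $8$. For $PV\mathcal R^2VP$ it is at most $6$. Therefore

$$
PVP={\rm const}+O\big(e^{-(1/2-o(1))D^2}\big), \tag{7}
$$

and the entire third-order part of (4) is a constant plus an operator $\lesssim\lambda^3e^{-D^2/8}$. Links between non-neighbors are $\lesssim e^{-2D^2}$ at first order and $\lesssim e^{-D^2}$ at second order.

### C. Sorting the second-order processes

We need the angular Fourier coefficients $W_\ell(r,r')$ of $1/|\mathbf r-\mathbf r'|$. With $\xi=|\ln(r/r')|$, Heine's expansion [16] and the integral representation of the Legendre function $Q_{|\ell|-1/2}$ give

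$$
W_\ell(r,r')=\frac1{\pi\sqrt{rr'}}\int_\xi^\infty\frac{e^{-|\ell|t}\,dt}{\sqrt{2\cosh t-2\cosh\xi}},\qquad
0<W_\ell\le\frac{e^{-|\ell|\xi}}{|r-r'|}. \tag{8}
$$

The inequality follows from $W_\ell\le e^{-|\ell|\xi}W_0$ and $W_0\le1/|r-r'|$.

Let $a<b$ be neighboring rings linked by a second-order process. Suppose an electron with $m_i=1$ jumps directly between them. The return path has $\sum m_i\le3$, so $\mathcal S\ge D^2/4+D^2/12=D^2/3$. Up to the interchange of $a$ and $b$, only the following cases remain.

1. **Two electrons.** The arrows are $a\to b$ and $b\to a$.

2. **Three electrons.** The electron shared by the two vertices goes $a\to b$, and the others go $b\to m$ and $m\to a$. Its first vertex is either (2a) with $m\to a$ or (2b) with $b\to m$.

3. **Four electrons.** The arrows form the walk $a\to m\to b\to m'\to a$, and there are three ways to pair them at the vertices.
   - Pairing $a\to m$ with $m\to b$ violates conservation of angular momentum.
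   - Pairing $a\to m$ with $m'\to a$ forces $m=m'$, and the amplitude contains $f(0)=0$.
   - Only the pairing of $a\to m$ with $b\to m'$ contributes.

Cases 1, 2b and 3 are ladder terms $\langle b,a|vFv|a,b\rangle$. The operator $F$ is, respectively, $f(h_1+h_2-E)$, $f(h_1-E)\otimes|m\rangle\langle m|$, or a polynomially bounded multiple of $|m,m'\rangle\langle m,m'|$. In each case it conserves both angular momenta and obeys the bound in part (c) of the Lemma. The weight $\Phi=\frac D4(x_1-x_2)$, with $x_i=x(r_i)$, bounds the amplitude by $e^{-D^2/4}$. We now improve this to

$$
\langle b,a|vFv|a,b\rangle\lesssim e^{-3D^2/10}. \tag{9}
$$

Put $s=D/20$. Split each vertex into a near part, supported on $|x_1-x_2|\le s$, and a far part.

Suppose the right vertex is near. On the ket, replace $\Phi$ by $\Phi+\zeta(x_1-x_2)$ with $\zeta>0$. The compensating factor on the vertex is at most $e^{\zeta s}$. By part (a), the bound is multiplied by $\exp[-\zeta(D/2-s)+\zeta^2]$. For $\zeta=9D/40$ this factor is smaller than $e^{-D^2/20}$. A near left vertex is treated in the same way.

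If both vertices are far, then $\xi\ge(1-o(1))s/R$ on both. Their angular momentum transfers must add up to $b-a=(1+o(1))RD$. Summing (8) over the transfers gives an extra factor $\lesssim e^{-sD}=e^{-D^2/20}$. This proves (9).

It remains to treat case 2a. Its amplitude is

$$
A_m=\langle g_b|G_m|g_a\rangle,\qquad g_a=\phi_a\,W_{m-a}(\phi_a\phi_m)\ge0, \tag{10}
$$

with $g_b$ defined in the same way. Here $W_\ell$ acts as an integral operator, and $G_m=f(h_m-\epsilon_m)$ is the reduced resolvent of $h_m$. It sums over *all higher LB's* at angular momentum $m$.

Let $\bar x=(x_a+x_b)/2$. Equation (6) gives

$$
A_m\lesssim\exp\big[-D^2/4-(x_m-\bar x)^2/2\big].
$$

We may therefore keep only the core orbitals with $|x_m-\bar x|\le D/100$. For these, $m$ is doubly occupied, and the operator (5) reduces on $P$ to

$$
\sum c^\dagger_{b\sigma_1}c^\dagger_{a\sigma_2}c^\dagger_{m\sigma_3}c_{b\sigma_3}c_{m\sigma_2}c_{a\sigma_1}
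=-\sum c^\dagger_{b\sigma_1}c^\dagger_{a\sigma_2}c_{b\sigma_2}c_{a\sigma_1}=+\mathsf T_j .
$$

The process with $a$ and $b$ interchanged contributes equally. At first order, the exchange of $a$ and $b$ gives $-X_{ab}\mathsf T_j$, where

$$
X_{MM'}=\langle\phi_M\phi_{M'}|W_{M-M'}|\phi_M\phi_{M'}\rangle .
$$

The coefficient of $\mathsf T_j$ in $H_{\rm eff}$ is thus

$$
-\lambda X_{ab}-2\lambda^2\sum_mA_m . \tag{11}
$$

All other nonconstant second-order terms are $\lesssim\lambda^2e^{-(1/4+c)D^2}$ for a fixed $c>0$.

### D. The two exchange constants

On $L^2(dr)$, $W_\ell$ is unitarily equivalent to a convolution in $\ln r$ with a positive kernel. In (8), the integral $\int_{-t}^t(2\cosh t-2\cosh\xi)^{-1/2}d\xi$ is at most $\pi$ and tends to $\pi$ as $t\to0$. The kernel therefore has total mass $(1+o(1))/|\ell|$ for large $|\ell|$. Its mass on $\xi>\xi_0$ is at most $e^{-|\ell|\xi_0}/|\ell|$.

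Consider two orbitals between $a_1$ and $a_k$ at a distance $\beta\in[D/3,2D]$. Then $|\ell|=(1+o(1))R\beta$, and the kernel has width $O(1/\beta)$ in $r$. By part (b) of the Lemma, the pair density is asymptotic to $\pi^{-1/2}e^{-\beta^2/4}e^{-(r-\bar r)^2}$, where $\bar r$ is the midpoint of the two radii. It follows that

$$
X_{MM'}=(1+o(1))\frac{e^{-\beta^2/2}}{\sqrt{2\pi}\,R\beta}. \tag{12}
$$

In particular, $\lambda X_{ab}=(1+o(1))J_F$.

To evaluate $A_m$, write $\phi=\phi_m$ and $I(r)=\int_0^r\phi^2$. For a source $g$, the substitution $G_mg=\phi u$ gives

$$
\phi^2u'=-2F_g,\qquad F_g(r)=\int_0^r\big(g\phi-\langle\phi|g\rangle\phi^2\big).
$$

Integration by parts yields $\langle g'|G_m|g\rangle=2\int F_gF_{g'}/\phi^2$. For $y<y'$ the kernel of $G_m$ is therefore $\phi(y)\phi(y')\Gamma(y,y')$, with

$$
\Gamma=2\int_0^y\frac{I^2}{\phi^2}+2\int_{y'}^\infty\frac{(1-I)^2}{\phi^2}-2\int_y^{y'}\frac{I(1-I)}{\phi^2}. \tag{13}
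$$

Let $r_m-y$ and $y'-r_m$ lie in $[1,3D]$. Choose a source $g$ supported on $|r-r_m|<1$, with $\langle\phi|g\rangle=1$ and $\|g\|=O(1)$. The first two terms of (13) are bounded by $\langle g|G_m|g\rangle=O(1)$.

In the last term, part (b) and the Gaussian tail formula give

$$
\frac{I(1-I)}{\phi^2}=(1+o(1))\Big[\frac1{2z}+O(z^{-3})\Big],\qquad z=|r-r_m|\in[1,3D].
$$

Hence

$$
\Gamma(y,y')=-(1+o(1))\ln\big[(r_m-y)(y'-r_m)\big]+O(1). \tag{14}
$$

We next check that $g_a$ and $g_b$ may be restricted to these two intervals. Put $\beta=r_m-r_a$ and $\beta'=r_b-r_m$; both are at least $(0.49-o(1))D$. We have $\|G_m\|\le2$, $\|g_a\|\lesssim e^{-\beta^2/4}$ and $\|g_b\|\lesssim e^{-\beta'^2/4}$.

By part (b), the part of $g_a$ at $r<r_m-3D$ has norm $\lesssim e^{-D^2}$.

On $r>r_m-1$ we have $\phi_a\lesssim e^{-\beta^2/2}$. Split the pair density $\phi_a\phi_m$ at distance $\beta/4$ from its center. The outer part has norm $\lesssim e^{-\beta^2/4-\beta^2/16}$. The inner part reaches $r>r_m-1$ only through the tail of $W_{m-a}$, which costs a factor $\lesssim e^{-\beta^2/4}$. So this part of $g_a$ has norm $\lesssim e^{-13\beta^2/16}$.

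The same estimates hold for $g_b$. The restriction therefore changes $A_m$ by $\lesssim e^{-0.255D^2}$, which is negligible.

The positive measure $g_a\phi\,dy$ has total mass $X_{am}$. All but an exponentially small fraction of it lies within $\beta/4$ of the midpoint of $r_a$ and $r_m$. There $r_m-y$ is of order $D$, and the corresponding statement holds for $g_b$. Equation (14) now gives

$$
A_m=-(2+o(1))\ln D\;X_{am}X_{bm}. \tag{15}
$$

The amplitude is negative, so the induced term in (11) is antiferromagnetic.

The radii $r_m$ have spacing $(1+o(1))/R$. Using (12) with $z=x_m-\bar x$, we find

$$
\sum_mX_{am}X_{bm}=(1+o(1))\,R\int_{-D/100}^{D/100}\frac{e^{-D^2/4-z^2}\,dz}{2\pi R^2(D^2/4-z^2)}
=(1+o(1))\frac{2e^{-D^2/4}}{\sqrt\pi\,RD^2}.
$$

Therefore $-2\lambda^2\sum_mA_m=(1+o(1))J_A$.

### E. The ground state

The omitted first-order terms are $o(J_F)$. The remaining errors are

$$
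\lesssim\lambda^2e^{-(1/4+c)D^2}+\lambda^3e^{-D^2/8}+\lambda^4,
$$

and they are $o(J_A)$ when $\lambda\le e^{-(1/8+\varepsilon)D^2}$. This proves (3).

In cases (i) and (ii) of Theorem 1, the error in (3) is $o(|J_A-J_F|)$ and commutes with spin rotations. The ground multiplet therefore converges to that of the open Heisenberg chain of fixed length $k$. For ferromagnetic coupling it has spin $k/2$. For antiferromagnetic coupling, the Lieb-Mattis theorem [17] says that the ground multiplet is unique and has spin equal to half the difference of the sublattice sizes. This proves (i) and (ii).

For odd $k$, let $|\pm\rangle$ be the two ground states of the antiferromagnetic chain. Rotate the even spins by $\pi$ about the $z$ axis. In each $S_z$ sector the Hamiltonian is then irreducible, with nonpositive off-diagonal elements. By the Perron-Frobenius theorem, each of $|\pm\rangle$ has nonzero coefficients of a single sign.

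Undoing the rotation shows that $\langle+|S_j^+|-\rangle$ is nonzero and alternates in sign with $j$. By the Wigner-Eckart theorem it equals $2\langle+|S_j^z|+\rangle$. For $k=3$,

$$
|+\rangle=\big(2|{\uparrow\downarrow\uparrow}\rangle-|{\uparrow\uparrow\downarrow}\rangle-|{\downarrow\uparrow\uparrow}\rangle\big)/\sqrt6,
$$

which gives the stated values.

The exact state differs from a state in the range of $P$ by $O(\lambda\,{\rm poly})$. The core carries no spin, and $\phi_{a_j}$ is concentrated in its own annulus. Hence $s_j\to2\langle+|S_j^z|+\rangle$.

Finally, the gap above the doublet is of order $J_A-J_F$ within the chain. All other states lie at least $\lambda\Delta/2\gg N(J_A+J_F)$ higher. A Zeeman energy below $c_k(J_A-J_F)$ thus only selects $S_z=\frac12$. This completes the proof of Theorem 1. ∎

### F. A single Landau band

In the projected problem, $f(\mathcal H)$ is replaced by $\Pi f(\mathcal H)$, and the estimates (6), (7) and (9) remain valid. Since $\Pi G_m=0$, every $A_m$ vanishes. Thus $H_{\rm eff}$ is a constant, minus $(1+o(1))J_F\sum_j\mathsf T_j$, plus an error

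$$
\lesssim\lambda e^{-2D^2}+\lambda^2e^{-3D^2/10}+\lambda^3e^{-D^2/8}+\lambda^4 .
$$

This error is $o(J_F)$ for $\lambda\le e^{-(1/5+\varepsilon)D^2}$, which proves Theorem 2(i).

Part (ii) makes precise a remark in Ref. [4]. In the restricted HFA for one LB, the orbitals are fixed and only their occupations $n_{M\uparrow},n_{M\downarrow}$ vary. Put $\sigma_M=n_{M\uparrow}-n_{M\downarrow}$ and take $E_Z\ge0$. The free energy is

$$
\mathcal F=\mathcal F_0-\frac{E_Z}2\sum_M\sigma_M-\frac\lambda4\sum_{MM'}X_{MM'}\sigma_M\sigma_{M'} .
$$

The part $\mathcal F_0$, which includes the entropy, is unchanged when the two occupations of any one orbital are interchanged. Every $X_{MM'}$ is strictly positive, because it is the Coulomb self-energy of a nonzero pair density.

If the $\sigma_M$ take both signs, replacing them by $|\sigma_M|$ strictly lowers $\mathcal F$. A minimizer therefore has all $\sigma_M\ge0$, up to a global spin reversal when $E_Z=0$. The spin density $\sum_M\sigma_M|\psi_M|^2$ and the band splitting $E_Z+\lambda\sum_{M'}X_{MM'}\sigma_{M'}$ are then nonnegative everywhere. ∎

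## IV. Discussion and summary

We have shown that the SIS is not merely a product of mean-field symmetry breaking. For an odd number of rings it is a static spin density in an exact eigenstate of total spin, and that eigenstate is the ground state. Within the stated range, the conclusion of Ref. [4] that band coupling is essential holds with all correlations included. The threshold $\lambda_c$ is independent of the radius and of the detailed confinement. To leading order, inversion sets in at the ring spacing $2l\sqrt{\ln(1/\lambda)}$.

The proof also identifies the mechanism. Exchange with an unpaired electron pulls core electrons of the same spin toward its ring. At fixed angular momentum, they can respond only by mixing with higher LB's. If two neighboring rings are parallel, they pull the same core electrons in opposite directions. If they are antiparallel, the two spin species move apart and both gain energy.

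This process takes two exchange steps of length $D/2$ and so decays as $e^{-D^2/4}$. It overtakes the single step of length $D$, which decays as $e^{-D^2/2}$. It conserves the angular momentum and spin of each orbital, which is why a restricted HFA with several LB's can capture it. The competing correlation terms are exponentially smaller.

The result is asymptotic, and we give no numerical value for the smallest admissible $D$. Each ring carries one unpaired electron, and the Zeeman energy must be below the small exchange scale. The theorems do not cover the GaAs parameters of Ref. [4], where $\lambda\approx1.5$ and the polarized regions are broad. We have not treated the far-infrared absorption.
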